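\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal exponent for coalescence of minimal surfaces]{Optimal Exponent for Coalescence of Minimal Surfaces in a Random-Field Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

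\begin{abstract}
We study $d$-dimensional minimal surfaces in a Brownian environment, the usual effective model for domain walls of the random-field Ising model. Let $d\in\{2,3\}$ and $\zeta=(4-d)/3$, and take two minimal surfaces in the same environment whose boundary heights differ by $k^{\zeta}$. We show that at distance $Rk$ from the boundary, the expected fraction of sites where they differ is of order $R^{-\zeta}$, uniformly in the size of the domain. The result extends, with $\zeta=(4-d)/(4-2H)$, to a class of Gaussian environments that contains fractional Brownian motion with any Hurst index $H\le 1/2$. In the Brownian case we also write the probability of disagreement at a site exactly as a covariance, in every dimension. No integrable input is used.
\end{abstract}
\maketitle

\section{Introduction}
Optimal paths in a planar random medium tend to merge. Since the work of Newman \cite{New}, this has been a main tool for understanding the geometry of first and last passage percolation, and a basic question is how fast it happens.

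The answer is known for exponential last passage percolation. Two geodesics that start $k^{2/3}$ apart are still distinct after distance $Rk$ with probability of order $R^{-2/3}$. For semi-infinite geodesics the lower bound is due to Pimentel \cite{Pim} and the upper bound to Basu, Sarkar and Sly \cite{BSS}; see also \cite{SS}. Zhang \cite{Zha} proved both bounds for finite geodesics, uniformly in their length. Thus the coalescence exponent equals the exponent of transversal fluctuation. These proofs use exact solvability. For planar first passage percolation, Dembin, Elboim and Peled \cite{DEP24} obtained a power law with a non-optimal exponent, under an assumption on the limit shape.

In higher dimensions, interfaces are optimal surfaces. A standard model for them is the harmonic minimal surface in a random environment, studied rigorously by Dembin, Elboim, Hadas and Peled \cite{DEHP}. When the environment is Brownian in the height variable, the model describes a domain wall of the random-field Ising model in dimension $d+1$. Grinstein and Ma \cite{GM} and Villain \cite{Vil} predicted that its roughness exponent is $(4-d)/3$ for $d\le3$. This was proved by Dembin, Elboim and Peled \cite{DEP}, who also treated fractional Brownian environments; see Otto, Palmieri and Wagner \cite{OPW} for $d=1$.

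The physics literature predicts that such a surface, when pushed, stays in place and occasionally jumps; see e.g.\ \cite{LW}. This is the analogue of coalescence. We know of no published estimate for its probability when $d\ge2$. In this note we find the order of this probability, and show that the coalescence exponent again equals the roughness exponent.

The result has two limitations. First, for $d\ge2$ our upper bound is for the average over a cube of sites, although the lower bound holds at each site. Second, the environment must be strongly correlated in the height variable. We do not obtain the optimal exponent for short-range (random-bond) environments, or for Hurst index $H>1/2$.

\subsection{Notations, main results, and proof ideas}
Let $\eta:\R\to\R$ be a continuous centered Gaussian process with stationary increments and $\eta(0)=0$. Write $D(y):=\E\,\eta(y)^2$. We assume that $D$ is $C^1$ on $(0,\infty)$, and that for some $H\in(0,\frac12]$ and $K\ge1$,
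\begin{equation}\label{e:D}
K^{-1}y^{2H-1}\le D'(y)\le Ky^{2H-1},\qquad y>0 .
\end{equation}
The main examples are two-sided Brownian motion, where $D(y)=|y|$, and fractional Brownian motion, where $D(y)=|y|^{2H}$.

Let $\Lambda\subset\Z^d$ be finite, and let $(\eta_v)_{v\in\Lambda}$ be independent copies of $\eta$. The \emph{energy} of a surface $\varphi:\Z^d\to\R$ is
\[
\cH(\varphi):=\frac12\sum_{\{v,v'\}}(\varphi_v-\varphi_{v'})^2+\sum_{v\in\Lambda}\eta_v(\varphi_v),
\]
where the first sum is over nearest-neighbor edges that meet $\Lambda$. For $w\in\R$, almost surely there is a unique minimizer of $\cH$ among the surfaces equal to $w$ outside $\Lambda$. We call it the \emph{minimal surface} $\varphi^w$, and write $G^w:=\cH(\varphi^w)$. Our results concern the \emph{disagreement set}
\[
\cD_w:=\{v\in\Lambda:\varphi^w_v\ne\varphi^0_v\}.
\]
We denote $\HH:=\{v\in\Z^d:v_1>0\}$, $Q_r(z):=\{v\in\Z^d:|v-z|_\infty<r\}$, and
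\[
\zeta:=\frac{4-d}{4-2H}.
\]
Note that $0<\zeta<1$ exactly when $d\in\{2,3\}$, or $d=1$ and $H<\frac12$.

\begin{theorem}\label{t:main}
Suppose that $0<\zeta<1$. There are $C_1,C_2>0$, depending only on $d,H,K$, such that the following holds. Let $r\ge\frac12$ and $z\in\Z^d$ with $z_1\le10r$, and let $\Lambda$ be any finite set with $Q_{2r}(z)\subset\Lambda\subset\HH$. Then for $0<w\le r^\zeta$,
\[
C_1\,wr^{-\zeta}\le\frac1{|Q_r(z)|}\sum_{v\in Q_r(z)}\PP[v\in\cD_w]\le C_2\,wr^{-\zeta}.
\]
\end{theorem}

For $w=k^\zeta$ and $r=Rk$, both sides are of order $R^{-\zeta}$. In the Brownian environment this is $R^{-2/3}$ for $d=2$ and $R^{-1/3}$ for $d=3$. As in \cite{Zha}, the domain only needs to reach the scale $r$, and may be arbitrarily larger. By Lemma \ref{l:order} below, all minimal surfaces with boundary values in $[0,w]$ agree on $\Lambda\setminus\cD_w$, so the upper bound covers all of them at once.

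Summing over the distance to the boundary gives the size of the whole disagreement set.

\begin{corollary}\label{c:total}
Suppose that $0<\zeta<1$. There are $C_1',C_2'>0$, depending only on $d,H,K$, such that for $\Lambda=\{1,\dots,L\}^d$ and $0<w\le L^\zeta$,
\[
C_1'\,wL^{d-\zeta}\le\E|\cD_w|\le C_2'\,wL^{d-\zeta}.
\]
\end{corollary}

In the Brownian environment there is an exact formula.

\begin{theorem}\label{t:exact}
Let $\eta$ be a standard two-sided Brownian motion. For any $d\ge1$, finite $\Lambda\subset\Z^d$, $v\in\Lambda$ and $w>0$,
\begin{equation}\label{e:exact}
\PP[v\in\cD_w]=2\Cov\Big(\sum_{v'\sim v}(\varphi^0_{v'}-\varphi^0_v),\ G^w-G^0\Big).
\end{equation}
Moreover, $\Var(G^w-G^0)=\int_0^w\E|\cD_y|\,dy$.
\end{theorem}

When $d=1$ and $\Lambda$ is a single site, \eqref{e:exact} says that the minimizer of $(y-w)^2+\eta(y)$ jumps at rate $8\,\E(\varphi^0_v)^2\approx2.108$ as $w$ varies. This agrees with the constant of Groeneboom \cite{Gro}.

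We now describe the proof of Theorem \ref{t:main}. From \cite{BSS,Zha} we borrow the idea of magnifying a small probability by translations. The \emph{parallel surfaces} $\varphi^0,\varphi^w,\dots,\varphi^{mw}$, with $mw$ of order $r^\zeta$, are ordered, and all consecutive pairs have the same law up to translation. So it suffices to show that they take a bounded number of values at a typical site. For geodesics this follows from a bound on the number of disjoint geodesics. That route is not available here, because two surfaces that differ at a site may touch on a set surrounding it.

We replace it by two steps. The first is a Gaussian integration by parts. It bounds the expected number of sites of disagreement by the covariance between the elastic force on $\varphi^0$ and the energy difference $G^w-G^0$. The terms that come from differentiating the minimizer cancel by antisymmetry, and the remaining term has a sign because the surfaces are ordered. Identities between covariances and coalescence probabilities were recently found for the O'Connell--Yor polymer and the directed landscape \cite{RSZZ,GQX,RZ}. These are the closest precedents for this step and for Theorem \ref{t:exact}.

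Applying the Cauchy--Schwarz inequality directly to this covariance, with the natural variance bound, gives only the power $(wr^{-\zeta})^{H}$. The second step is to sum the covariance over the parallel surfaces first, and then sum by parts. By ordering, the force has bounded variation along the family. Hence only the maximum of the energy differences matters, and not their regularity. We localize this maximum by conditioning on the environment outside $Q_{2r}(z)$, which makes the bound uniform in $\Lambda$.

\section{Parallel minimal surfaces}
Below, $C$ denotes a constant that depends only on $d,H,K$ and may change from line to line. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$. The exponent $\zeta$ enters through the relation
\begin{equation}\label{e:zeta}
d-2+2\zeta=\tfrac d2+H\zeta .
\end{equation}

\subsection{Preliminaries}
Let $\la\cdot,\cdot\ra$ be the inner product of $\R^\Lambda$. For $u\in\R^\Lambda$, extended by zero outside $\Lambda$, put
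\[
(Au)_v:=\sum_{v'\sim v}(u_v-u_{v'}),\qquad V(u):=\sum_{v\in\Lambda}\eta_v(u_v).
\]
The operator $A$ on $\R^\Lambda$ is positive definite. For $c\in\R^\Lambda$ let
\[
\cH^c(u):=\tfrac12\la u-c,A(u-c)\ra+V(u),
\]
with minimum $G^c$ and minimizer $\varphi^c$. Boundary height $w$ corresponds to $c=w\one$. For $\beta\ge1$ we also use the free energy and the Gibbs density
\[
F^c:=-\frac1\beta\log\int e^{-\beta\cH^c(u)}\,du,\qquad \pi^c(u):=e^{\beta(F^c-\cH^c(u))}.
\]

\emph{Smoothing.} For $\ep\in(0,1]$ let $\eta_v^\ep(y):=\int(\eta_v(y+\ep s)-\eta_v(\ep s))\,\gamma(ds)$, where $\gamma$ is the standard Gaussian measure. This process is smooth and has stationary increments. Its variance function is $D_\ep=q_\ep*D-(q_\ep*D)(0)$, where $q_\ep$ is the centered Gaussian density of variance $2\ep^2$. Therefore
\begin{equation}\label{e:Dep}
D_\ep'(y)=\int_0^\infty D'(x)\big(q_\ep(y-x)-q_\ep(y+x)\big)\,dx .
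\end{equation}
This function is odd and bounded, and the integrand is nonnegative when $y\ge0$. Everything up to and including Lemma \ref{l:order} also holds with $\eta^\ep$ in place of $\eta$.

\emph{Integrability.} Since $D(y)\le C|y|^{2H}$, Dudley's bound and Gaussian concentration show that $M:=\sum_{v}\sup_y|\eta_v(y)|/(1+|y|)$ has finite moments of all orders. For $c$ in a bounded set there is $C'$, depending on this set and on $\Lambda$ but not on $\ep$ or $\beta$, such that
\[
|u|^2/C'-C'(1+M^2)\le\cH^c(u)\le C'(1+M)(1+|u|^2).
\]
After enlarging $C'$, it follows that
\begin{equation}\label{e:dom}
|G^c|+|F^c|+|\varphi^c|^2+\int|u|^2\pi^c(u)\,du\le C'(1+M^2).
\end{equation}
For the last term we used Jensen's inequality in the form $\int\cH^c\pi^c\le\frac2\beta\log\int e^{\beta\cH^c/2}\pi^c$. The bound \eqref{e:dom} is used only to pass to limits.

\emph{Translations.} The field $\theta_cV:=V(c+\cdot)-V(c)$ has the same law as $V$. Changing variables gives
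\begin{equation}\label{e:shift}
\varphi^{c+c'}(V)=c+\varphi^{c'}(\theta_cV),\qquad G^{c+c'}(V)=V(c)+G^{c'}(\theta_cV).
\end{equation}
This is the symmetry on which \cite{DEHP,DEP} are based. Also, evaluating $\cH^{c+a}$ at $\varphi^c$ gives
\begin{equation}\label{e:tangent}
\la Aa,\varphi^c-c\ra\le\tfrac12\la a,Aa\ra-(G^{c+a}-G^c),\qquad a\in\R^\Lambda .
\end{equation}

\begin{lemma}\label{l:order}
For each $c$, the minimizer $\varphi^c$ is almost surely unique. For each $w$, almost surely every minimal surface with boundary values at most $w$ lies weakly below $\varphi^w$, and every one with boundary values at least $w$ lies weakly above it.
\end{lemma}
\begin{proof}
The function $c\mapsto G^c-\frac12\la c,Ac\ra$ is concave, and $-A\varphi$ is a supergradient at $c$ for every minimizer $\varphi$ of $\cH^c$. So the minimizer is unique for Lebesgue-almost every $c$. By \eqref{e:shift} the probability of uniqueness does not depend on $c$, hence it equals one by Fubini's theorem.

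For the second claim, note that $\cH(\varphi\vee\varphi^w)+\cH(\varphi\wedge\varphi^w)\le\cH(\varphi)+\cH(\varphi^w)$. If $\varphi$ is minimal with boundary values at most $w$, this shows that $\varphi\vee\varphi^w$ is minimal with boundary height $w$. It therefore equals $\varphi^w$. The other case is symmetric.
\end{proof}

We also need the following bound on heights near the boundary. In the bulk of a cube with a fractional Brownian environment, it is contained in \cite[Theorem 1.2]{DEP}. We prove it in the appendix.

\begin{proposition}\label{p:height}
Suppose that $0<\zeta<1$ and $\Lambda\subset\HH$. Then $\|\varphi^0_v\|_2\le Cv_1^\zeta$ for all $v\in\Lambda$.
\end{proposition}

\subsection{Proof of the main results: translation and summation by parts}
Fix $w>0$ and write $\Delta_v:=\varphi^w_v-\varphi^0_v$. By Lemma \ref{l:order} and \eqref{e:shift}, we have $\Delta_v\ge0$ and $\E\Delta_v=w$. The upper bound rests on two propositions, both valid for every $d$ and every finite $\Lambda$.

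\begin{proposition}\label{p:force}
For any $a\in\R^\Lambda$ with nonnegative entries,
\[
\sum_{v\in\Lambda}a_v\,\E[D'(\Delta_v);\,\Delta_v>0]\le-2\,\E\big[\la Aa,\varphi^0\ra(G^w-G^0)\big].
\]
\end{proposition}

\begin{proposition}\label{p:max}
Let $Q\subset\Lambda$ be nonempty, let $\cF:=\sigma(\eta_v:v\in\Lambda\setminus Q)$, and put
\[
Z_j:=G^{jw}-G^0-\E[G^{jw}-G^0\mid\cF].
\]
Then for every integer $m\ge1$,
\[
\Big\|\max_{0\le j\le m}|Z_j|\Big\|_2\le C|Q|^{1/2}(mw)^H .
\]
\end{proposition}

We postpone their proofs, and first deduce Theorem \ref{t:main} and its corollary.

\begin{proof}[Proof of Theorem \ref{t:main}]
We start with the lower bound. Take $v\in\Lambda$. By Proposition \ref{p:height} there is $C_0$ such that $\PP[|\varphi^0_v|\ge C_0v_1^\zeta]\le\frac14$. Let $n:=\lceil2C_0v_1^\zeta/w\rceil$. Since $\varphi^{nw}_v-nw$ has the law of $\varphi^0_v$, we get $\PP[\varphi^{nw}_v\ne\varphi^0_v]\ge\frac12$. By \eqref{e:shift} and a union bound, the same probability is at most $n\,\PP[v\in\cD_w]$. Hence
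\begin{equation}\label{e:lower}
\PP[v\in\cD_w]\ge C^{-1}\min\{1,\,wv_1^{-\zeta}\}.
\end{equation}
This gives the lower bound, because $v_1\le11r$ on $Q_r(z)$.

For the upper bound, fix a smooth function $\alpha:\R^d\to[0,1]$ that equals one on $[-1,1]^d$ and is supported in $(-2,2)^d$. Let $a_v:=\alpha((v-z)/r)$, which is supported in $Q:=Q_{2r}(z)$. Then $\sum_v|(Aa)_v|\le Cr^{d-2}$, and $v_1\le Cr$ on the support of $Aa$. Let $m:=\lceil r^\zeta/w\rceil$, so that $r^\zeta\le mw\le2r^\zeta$. Define $\cF$ and $Z_j$ as in Proposition \ref{p:max}, and let
\[
S_j:=-\la Aa,\varphi^{jw}-jw\one\ra,\qquad I:=\E[S_0(G^w-G^0)].
\]

We claim that $\E[S_j\mid\cF]=0$. For $s\in\R$, the translation $\theta_{sa}$ changes only the $\eta_v$ with $v\in Q$, and preserves their law. Also $V(sa)$ is centered and independent of $\cF$. So \eqref{e:shift} gives $\E[G^{c+sa}-G^c\mid\cF]=0$ for every $c$. Now \eqref{e:tangent} with $c=jw\one$ gives
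\[
-s\,\E[S_j\mid\cF]\le\tfrac12s^2\la a,Aa\ra .
\]
Letting $s\to0$ from both sides proves the claim.

By \eqref{e:shift} and the claim, for each $j$ we have
\[
I=\E[S_j(G^{(j+1)w}-G^{jw})]=\E[S_j(Z_{j+1}-Z_j)].
\]
We add these identities for $0\le j<m$ and sum by parts. As $Z_0=0$, we get
\begin{align*}
mI&=\E\Big[S_{m-1}Z_m-\sum_{j=1}^{m-1}(S_j-S_{j-1})Z_j\Big]\\
&\le\Big\||S_0|+2\sum_{j=1}^m|S_j-S_{j-1}|\Big\|_2\;\Big\|\max_{0\le j\le m}|Z_j|\Big\|_2 .
\end{align*}
Since the parallel surfaces are ordered,
\[
\sum_{j=1}^m|S_j-S_{j-1}|\le\sum_v|(Aa)_v|\,(\varphi^{mw}_v-\varphi^0_v+mw).
\]
So the first norm is at most $Cr^{d-2+\zeta}$, by Proposition \ref{p:height} and \eqref{e:shift}. The second norm is at most $Cr^{d/2+H\zeta}$, by Proposition \ref{p:max}. Using \eqref{e:zeta} and $1/m\le wr^{-\zeta}$, we conclude that
\[
I\le C\,wr^{-\zeta}\cdot r^{d+(2H-1)\zeta}.
\]

Proposition \ref{p:force} and \eqref{e:D} now give
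\[
\sum_{v\in Q_r(z)}\E\big[(\Delta_v/r^\zeta)^{2H-1};\,\Delta_v>0\big]\le C\,wr^{-\zeta}\cdot r^d .
\]
As $H\le\frac12$, we have $1\le x^{2H-1}+x$ for all $x>0$. We apply this to $x=\Delta_v/r^\zeta$ on the event $\Delta_v>0$. Since $\E\Delta_v=w$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:total}]
The lower bound follows by summing \eqref{e:lower} over $v$.

For the upper bound, let $\delta(z)$ be the $\ell^\infty$ distance from $z\in\Lambda$ to $\Z^d\setminus\Lambda$. Let $p(z)$ be the average of $\PP[v\in\cD_w]$ over $v\in Q_{\delta(z)/2}(z)$. After a symmetry of the cube, Theorem \ref{t:main} applies with $r=\delta(z)/2$, and gives $p(z)\le Cw\,\delta(z)^{-\zeta}$. (This bound is trivial when $w>r^\zeta$.)

If $|z-v|_\infty<\delta(v)/3$, then the cube $Q_{\delta(z)/2}(z)$ contains $v$ and has at most $C\delta(v)^d$ sites. For each $v$ there are at least $\delta(v)^d/C$ such $z$. Therefore
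\[
\E|\cD_w|\le C\sum_{z\in\Lambda}p(z)\le Cw\sum_{z\in\Lambda}\delta(z)^{-\zeta}\le CwL^{d-\zeta},
\]
where the last step uses $\zeta<1$.
\end{proof}

\subsection{Forces and energies of parallel surfaces}
We now prove Propositions \ref{p:force} and \ref{p:max}. The first comes from an identity at positive temperature.

\begin{lemma}\label{l:ibp}
In the environment $\eta^\ep$ with $\ep>0$, for any $\beta\ge1$ and $a\in\R^\Lambda$,
\begin{equation}\label{e:ibp}
\sum_va_v\,\E\iint D_\ep'(u'_v-u_v)\,\pi^0(u)\pi^w(u')\,du\,du'=-2\,\E\big[\la Aa,\bar u\ra(F^w-F^0)\big],
\end{equation}
where $\bar u:=\int u\,\pi^0(u)\,du$.
\end{lemma}
\begin{proof}
Let $\partial_a$ be the derivative in the direction $a$. Since $\int\partial_a\pi^0(u)\,du=0$, we have
\begin{equation}\label{e:balance}
-\la Aa,\bar u\ra=\int\partial_aV(u)\,\pi^0(u)\,du .
\end{equation}
Define
\[
J(u,u'):=\frac12\sum_va_vD'_\ep(u'_v-u_v).
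\]
This kernel is bounded and antisymmetric. The covariance of $\eta^\ep_v(y)$ and $\eta^\ep_v(y')$ is $\frac12(D_\ep(y)+D_\ep(y')-D_\ep(y-y'))$. Differentiating in $y$ gives
\[
\Cov(\partial_aV(u),V(u'))=J(u,u')+\frac12\sum_va_vD'_\ep(u_v).
\]

Fix $u$, and consider $\Phi_u(V):=\pi^0(u)(F^w-F^0)$. This functional does not change when a constant is added to $V$. So Gaussian integration by parts gives
\[
\E[\partial_aV(u)\,\Phi_u(V)]=\E\,\frac d{ds}\Big|_{s=0}\Phi_u\big(V+sJ(u,\cdot)\big).
\]
As $J(u,u)=0$, the derivative on the right equals
\[
\pi^0(u)\int J(u,u')\pi^w(u')\,du'+\big(\beta(F^w-F^0)-1\big)\,\pi^0(u)\int J(u,u')\pi^0(u')\,du' .
\]
We integrate over $u$. Fubini's theorem applies by \eqref{e:dom} and the bound $|\partial_aV(u)|\le C''M(1+|u|)$, where $C''$ depends on $a$ and $\ep$. The second term integrates to zero because $J$ is antisymmetric. Together with \eqref{e:balance}, this proves \eqref{e:ibp}.
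\end{proof}

\begin{proof}[Proof of Proposition \ref{p:force}]
Let $\beta\to\infty$ in \eqref{e:ibp}. By Laplace's method and uniqueness, almost surely $F^c\to G^c$ and $\pi^c$ converges weakly to the point mass at $\varphi^c$, for $c=0$ and $c=w\one$. The function $D_\ep'$ is bounded and continuous. So by \eqref{e:dom}, in the environment $\eta^\ep$ we have
\begin{equation}\label{e:zero}
\sum_va_v\,\E D'_\ep(\Delta_v)=-2\,\E\big[\la Aa,\varphi^0\ra(G^w-G^0)\big].
\end{equation}

Now let $\ep\to0$. Then $\eta^\ep_v\to\eta_v$ locally uniformly. By \eqref{e:dom} and uniqueness, the minimizers and the minima converge, almost surely and in $L^2$, to those of the environment $\eta$. This handles the right side of \eqref{e:zero}.

On the left side, $D'_\ep(\Delta_v)\ge0$ by Lemma \ref{l:order} and \eqref{e:Dep}. If $y_\ep\to y>0$, then restricting the integral in \eqref{e:Dep} to a small neighborhood of $y$ shows that $\liminf D'_\ep(y_\ep)\ge D'(y)$. Fatou's lemma completes the proof.
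\end{proof}

For the second proposition we use the rotation argument of Maurey and Pisier \cite{Pis}.

\begin{proof}[Proof of Proposition \ref{p:max}]
Let $(\tilde\eta_v)_{v\in Q}$ be further independent copies of $\eta$. For $t\in[0,\frac\pi2]$ and $v\in Q$ put
\[
\eta^{(t)}_v:=\eta_v\cos t+\tilde\eta_v\sin t,\qquad \dot\eta^{(t)}_v:=-\eta_v\sin t+\tilde\eta_v\cos t,
\]
and put $\eta^{(t)}_v:=\eta_v$ for $v\notin Q$. For each $t$, the pair $(\eta^{(t)},\dot\eta^{(t)})$ has the law of $(\eta,\tilde\eta)$. Let $g_j(t)$ be the value of $G^{jw}-G^0$ in the environment $\eta^{(t)}$. Then
\[
Z_j=\E[g_j(0)-g_j(\pi/2)\mid\eta].
\]

The minimizers stay in a bounded random set as $t$ varies, so $G^{jw}$ is a Lipschitz function of $t$. At any point of differentiability, its derivative is that of the energy of the current minimizer, namely $\sum_{v\in Q}\dot\eta^{(t)}_v(\varphi^{jw}_v)$. The inequalities of Jensen and Minkowski therefore give
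\[
\Big\|\max_j|Z_j|\Big\|_2\le\frac\pi2\Big\|\max_j|X_j|\Big\|_2,\qquad X_j:=\sum_{v\in Q}\big(\tilde\eta_v(\varphi^{jw}_v)-\tilde\eta_v(\varphi^0_v)\big),
\]
where the surfaces are those of the environment $\eta$.

Given $\eta$, the vector $(X_j)$ is centered Gaussian, and $X_0=0$. Let $t_j$ be the average of $\varphi^{jw}_v-\varphi^0_v$ over $v\in Q$. The surfaces are ordered, and $y\mapsto y^{2H}$ is concave. Hence $0=t_0\le\dots\le t_m$, and
\[
\E[(X_i-X_j)^2\mid\eta]=\sum_{v\in Q}D(\varphi^{iw}_v-\varphi^{jw}_v)\le C|Q|\,|t_i-t_j|^{2H}.
\]
We compare $(X_j)$ with fractional Brownian motion on $[0,t_m]$ by the Sudakov--Fernique inequality, and then apply Gaussian concentration; see \cite[Chapter 2]{AT}. This gives
\[
\E\big[\max_jX_j^2\mid\eta\big]\le C|Q|\,t_m^{2H}.
\]
Finally, $\E t_m^{2H}\le(\E t_m)^{2H}=(mw)^{2H}$.
\end{proof}

\subsection{The Brownian environment}
In this subsection $\eta$ is a standard two-sided Brownian motion. To turn Proposition \ref{p:force} into an equality, we need the fact that the surface sits in a sharp well at each site. For $f\in\R$ write
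\[
\psi_f(y):=\eta_v(y)+dy^2-fy .
\]

\begin{lemma}\label{l:well}
Almost surely the following holds for all $f\in\R$. If $\psi_f$ has a unique minimizer $y_*$, then $\eta_v(y)-\eta_v(y_*)\ge|y-y_*|^{2/3}$ for all $y$ close enough to $y_*$.
\end{lemma}
\begin{proof}
Consider the model on the single site $\{v\}$, where $\varphi^x$ is the minimizer of $\psi_{2dx}$. For $x\in(0,1]$, \eqref{e:tangent} and \eqref{e:dom} give $\|G^x-G^0\|_2\le Cx$. So Proposition \ref{p:force} gives $\PP[\varphi^x\ne\varphi^0]\le Cx$. By \eqref{e:shift} and monotone convergence, the number of values of $\varphi^x$ over the dyadic rationals $x$ in a bounded interval has finite mean. In particular it is almost surely finite.

If dyadic rationals $x_n$ tend to $f/(2d)$, then $\varphi^{x_n}\to y_*$. Hence $y_*=\varphi^{x}$ for some dyadic rational $x$.

For fixed $x$, the law of $\psi_{2dx}$ on a compact interval is absolutely continuous with respect to that of Brownian motion. On each side of a local minimum, Brownian motion is locally a three-dimensional Bessel process, up to absolute continuity \cite{Den,Imh}. Such a process exceeds $s^{3/5}$ for all small times $s>0$ \cite{DE}. Thus $\psi_{2dx}(y)-\psi_{2dx}(y_*)\ge|y-y_*|^{3/5}$ near $y_*$. The lemma follows since $\psi_{2dx}-\eta_v$ is smooth.
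\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Let $a$ be the indicator of $v$ in \eqref{e:ibp}, and this time let $\ep\to0$ first. The Gibbs densities converge in $L^1$, and $D'_\ep\to\sgn$ boundedly. So in the environment $\eta$,
\[
\E\iint\sgn(u'_v-u_v)\,\pi^0(u)\pi^w(u')\,du\,du'=-2\,\E[(A\bar u)_v(F^w-F^0)].
\]
As $\beta\to\infty$, the right side tends to the right side of \eqref{e:exact}, since $\E(G^w-G^0)=0$. On the event $\Delta_v>0$ the double integral tends to one. It remains to show that it tends to zero when $\varphi^0_v=\varphi^w_v=:y_*$.

Under either Gibbs measure, the conditional law of $u_v$ given the other coordinates is $\mu_f(dy)\propto e^{-\beta\psi_f(y)}dy$. Here $f$ is the sum of the $2d$ neighboring heights. As $\beta\to\infty$, this sum converges in probability to some $f^0$ under $\pi^0$, and to some $f^w$ under $\pi^w$. By uniqueness of the minimal surfaces, $y_*$ is the unique minimizer of both $\psi_{f^0}$ and $\psi_{f^w}$.

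By Lemma \ref{l:well}, there are a random $\kappa>0$ and a bounded neighborhood $N$ of $\{f^0,f^w\}$ such that
\[
\psi_f(y)-\psi_f(y_*)\ge\kappa|y-y_*|^{2/3}\qquad\text{for all }f\in N,\ y\in\R .
\]
By the H\"older continuity of $\eta_v$, the left side is also at most $|y-y_*|^{1/3}$ near $y_*$. Hence, uniformly in $f\in N$,
\[
\mu_f\big(|y-y_*|>\beta^{-5/4}\big)=O\big(\beta^3e^{-\kappa\beta^{1/6}/2}\big)\to0 .
\]
On the remaining interval, $e^{\beta(f-f^0)(y-y_*)}\to1$ uniformly. So $\mu_f$ is within $o(1)$ of $\mu_{f^0}$ in total variation, uniformly in $f\in N$. The same then holds for the laws of $u_v$ under $\pi^0$ and $\pi^w$. Since $\sgn$ is odd, the double integral tends to zero. This proves \eqref{e:exact}.

For the last statement, let $T_y:=-\la A\one,\varphi^y-y\one\ra$. By \eqref{e:shift} this process is stationary, and by \eqref{e:tangent} we have $G^w-G^0=\int_0^wT_y\,dy$. Hence
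\[
\Var(G^w-G^0)=2\int_0^w\!\!\int_0^y\E[T_0T_x]\,dx\,dy=\int_0^w2\,\E[T_0(G^y-G^0)]\,dy .
\]
Summing \eqref{e:exact} over $v$ shows that the last integrand equals $\E|\cD_y|$.
\end{proof}

\appendix
\section{Energy and height fluctuation estimates}
We prove Proposition \ref{p:height} by the scheme of \cite{DEHP,DEP}: bound the change of the minimal energy under a translation, and then decompose the Green's function into scales. The arguments are included to make the note self-contained, and we claim no novelty for them.

\subsection{Energy differences}
We use log-concavity. For a single site and a Brownian environment, the law of the minimizer was shown to be log-concave in \cite{BW}. We need two classical facts.
\begin{enumerate}
\item[(i)] (Pr\'ekopa \cite{Pre}.) Integrating a log-concave function on a Euclidean space over some of its variables gives a log-concave function.
\item[(ii)] (Brascamp--Lieb \cite{BL}.) If a real random variable has a log-concave density with respect to $N(0,\sigma^2)$, then its variance is at most $\sigma^2$.
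\end{enumerate}
Fact (i) also holds for integration against the law of a continuous centered Gaussian field $Y$; compare \cite{FU}. Indeed, write $Y=\sum_iN_ih_i$ with independent standard Gaussians $N_i$, and let $\Phi(x,Y)$ be bounded and jointly log-concave. By (i), $\E[\Phi(x,Y)\mid N_i,\ i>n]$ is log-concave in $x$. It converges almost surely to $\E\Phi(x,Y)$, by reverse martingale convergence and Kolmogorov's zero-one law. Unbounded $\Phi$ are handled by truncation and monotone convergence.

\begin{lemma}\label{l:energy}
For any $a\in\R^\Lambda$, we have $\|G^a-G^0\|_2^2\le\sum_vD(a_v)$.
\end{lemma}
\begin{proof}
We may assume that $\sigma^2:=\sum_vD(a_v)=\Var V(a)$ is positive. For $s\in[0,1]$, let $F(s)$ be the free energy, at inverse temperature $\beta$, of the Hamiltonian
\[
\tfrac12\la u,Au\ra+(1-s)V(u)+sV(u+a).
\]
Then $F(0)=F^0$ and $F(1)=F^a$. Given $V$, sample $u$ from the corresponding Gibbs measure, and let $X:=(\theta_uV)(a)$. Then $F'(s)=\E[X\mid V]$.

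The Gibbs density at $u$ equals $\Psi(u,\theta_uV)$, where
\[
\frac1{\Psi(u,V)}:=\int e^{-\beta\left[\frac12\la x,Ax\ra+\la Au,x\ra+(1-s)V(x)+s(V(x+a)-V(a))\right]}\,dx .
\]
The exponent is affine in $(u,V)$, so $\Psi$ is log-concave by H\"older's inequality. For fixed $u$, the map $\theta_u$ preserves the law of $V$. Hence for bounded measurable $\phi$,
\[
\E\phi(X)=\int\E[\phi(V(a))\,\Psi(u,V)]\,du .
\]
Write $V=V(a)h+Y$, where $h$ is deterministic and $Y$ is independent of $V(a)$. The last display says that $X$ has density
\[
x\mapsto\int\E\,\Psi(u,xh+Y)\,du
\]
with respect to $N(0,\sigma^2)$. By (i) and its Gaussian version, this density is log-concave. So (ii) gives $\Var F'(s)\le\Var X\le\sigma^2$.

Integrating over $s$ gives $\Var(F^a-F^0)\le\sigma^2$. We let $\beta\to\infty$ using \eqref{e:dom}, and recall from \eqref{e:shift} that $\E(G^a-G^0)=0$.
\end{proof}

\subsection{Height fluctuation}
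\begin{proof}[Proof of Proposition \ref{p:height}]
Apply \eqref{e:tangent} with $c=0$ to $a$ and to $-a$. With Lemma \ref{l:energy} this gives
\begin{equation}\label{e:test}
\|\la Aa,\varphi^0\ra\|_2\le\tfrac12\la a,Aa\ra+C\Big(\sum_x|a_x|^{2H}\Big)^{1/2}.
\end{equation}
Suppose that $a$ is supported on at most $CR^d$ sites, that $|a|\le b$ everywhere, and that $\la a,Aa\ra\le Cb^2R^{d-2}$. Applying \eqref{e:test} to $R^\zeta a/b$ and using \eqref{e:zeta}, we get
\begin{equation}\label{e:scale}
\|\la Aa,\varphi^0\ra\|_2\le CbR^{d-2+\zeta}.
\end{equation}

Let $\rho:=v_1$ and $g:=A^{-1}\one_{\{v\}}$, so that $\varphi^0_v=\la Ag,\varphi^0\ra$. The function $g$ is nonnegative, and is at most the Green's function of $\HH$. For $d=1$ this gives $g\le\rho$. For $d=2,3$, the reflection principle and the asymptotics of the potential kernel and of the Green's function of $\Z^d$ \cite[Chapter 4]{LL} give
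\[
g_x\le C(1+|x-v|)^{2-d}\log\Big(1+\frac\rho{1+|x-v|}\Big).
\]
For $j\ge0$, define
\[
(R_j,b_j):=\begin{cases}
\big(2^j\rho,\ \rho\big),& d=1,\\
\big(2^j,\ 2^{j(2-d)}\log(1+2^{-j}\rho)\big),& d=2,3 .
\end{cases}
\]
Take a partition of unity $(\chi_j)_{j\ge0}$ in which $\chi_j$ is $C/R_j$-Lipschitz and supported in $\{|x-v|<2R_j\}$. We also require that $\chi_j$ vanishes on $\{|x-v|\le R_j/2\}$ when $j\ge1$. Then $g\le Cb_j$ on the support of $\chi_j$ and at its neighbors. Moreover,
\[
\la\chi_jg,A(\chi_jg)\ra=\chi_j(v)^2g_v+\sum_{\{x,x'\}}g_xg_{x'}\big(\chi_j(x)-\chi_j(x')\big)^2\le Cb_j^2R_j^{d-2}.
\]
Here the term with $g_v$ appears only for $j=0$, and $g_v\le Cb_0\le Cb_0^2R_0^{d-2}$.

We apply \eqref{e:scale} to each $\chi_jg$ and sum. Since $0<\zeta<1$, we obtain
\[
\|\varphi^0_v\|_2\le C\sum_{j\ge0}b_jR_j^{d-2+\zeta}\le C\rho^\zeta .\qedhere
\]
\end{proof}

\end{document}
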